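\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ka}{K\!a}

\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{A short proof of the convergence of Ricci iterations\\ on toric Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Keller's theorem that, on a toric Fano manifold, the iterates of the inverse Ricci operator (modified by the soliton vector field) converge smoothly to a K\"ahler-Ricci soliton. Any invariant initial metric is allowed, the iterates are not moved by automorphisms, and the existence of the soliton is not assumed. The proof rests on one observation: the Ding functional still decreases along the iteration when an affine weight is inserted in it. We also include the unweighted argument, which shows on any Fano manifold that the periodic points of the Ricci operator are K\"ahler-Einstein.
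\end{abstract}

\section*{Introduction}

Let $M$ be a Fano manifold of complex dimension $n$. The Ricci form of a K\"ahler form $\omega=\sqrt{-1}\,g_{k\bar l}\,dz^k\wedge d\bar z^l$ is $\Ric(\omega)=-\ddb\log\det(g_{k\bar l})$. It represents $2\pi c_1(M)$, and we write $\Ka$ for the space of K\"ahler forms in this class.

The fixed points of $\Ric$ in $\Ka$ are the K\"ahler-Einstein metrics. Nadel \cite{Na} asked whether there are other periodic points. Keller \cite[Theorem 1]{Ke} and Rubinstein \cite{Ru1,Ru2} showed that there are none, by studying the backward orbits
\begin{equation}\label{iter}
\Ric(\omega_{j+1})=\omega_j,\qquad j\geq0 .
\end{equation}
When $M$ is toric, with soliton vector field $X$, Keller also considered the iteration
\begin{equation}\label{iterX}
\Ric(\omega_{j+1})-L_X\omega_{j+1}=\omega_j,\qquad j\geq 0 .
\end{equation}
According to \cite[Theorem 3]{Ke}, if it is started from an explicit invariant form, it converges to a K\"ahler-Ricci soliton, that is to a solution of $\Ric(\omega)=\omega+L_X\omega$. The limit is K\"ahler-Einstein when the Futaki invariant vanishes. Our main purpose is to give a short proof of this convergence theorem.

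The difficulty lies in the $C^0$ estimate. The iteration commutes with the action of the complex torus, which the usual energy functionals do not detect, so they cannot prevent the metrics from drifting along it. The argument in \cite{Ke} follows Wang and Zhu \cite{WZ}. It uses minimal ellipsoids, the comparison principle, and two proofs by contradiction, which locate the minimum of the potential and control its asymptotic cone. The closest later results treat the case $X=0$ and give convergence after composing each iterate with an automorphism. Darvas and Rubinstein \cite{DR} prove this on every K\"ahler-Einstein Fano manifold, using the properness of the K-energy modulo automorphisms and the pluripotential theory of \cite{BBEGZ}. Hunter \cite{Hu} proves it in the toric case, by recentring the potentials and combining a compactness argument for measures with Caffarelli's regularity theory.

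We use instead the functionals
$$F_\xi=\int_P u(y)\,\bigl(1+\la\xi,y\ra\bigr)\,d\mu(y),$$
where $u$ is the Legendre transform of the normalised potential and $\mu$ is the soliton measure on the polytope $P$. For $\xi=0$ this is the Ding functional, whose monotonicity is well known \cite{Ke,Ru2,BBEGZ,Hu}. We observe that $F_\xi$ decreases for \emph{every} small $\xi$. We have not found this in the literature, although weighted energies are themselves familiar \cite{BW}. Averaging Young's inequality against the weight then bounds the potentials from below in one line. Since the $F_\xi$ do detect the torus, they also determine the limit. No recentring, properness theorem or weak solution is needed.

The paper is organised as follows. In Section \ref{S1} we write both iterations as Monge-Amp\`ere equations, and in Section \ref{S2} we prove the monotonicity formulas. Section \ref{S3} answers Nadel's question. The proof there is the known one by the Ding functional, reduced to a few lines, and we claim no new idea for it. Section \ref{toric} proves the convergence theorem. Apart from basic toric geometry and linear elliptic theory, we quote only the solvability of a single step of (\ref{iterX}), the Chern-Lu inequality and a local estimate of Evans-Krylov type.

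\section{The iterations as Monge-Amp\`ere equations}\label{S1}

\subsection{Fano manifolds}

Let $\omega_0\in\Ka$ and $V=\int_M\omega_0^n$. Define $h$ by $\Ric(\omega_0)=\omega_0+\ddb h$ and $\int_Me^h\omega_0^n=V$. Every $\omega_j\in\Ka$ can be written in a unique way as
\begin{equation}\label{norm}
\omega_j=\omega_0+\ddb\Phi_j,\qquad \int_Me^{h-\Phi_j}\omega_0^n=V .
\end{equation}
The volume form $e^{h-\Phi_j}\omega_0^n$ has Ricci form $\omega_j$ and mass $V$. So (\ref{iter}) is equivalent to
\begin{equation}\label{cMA}
\omega_{j+1}^n=e^{h-\Phi_j}\omega_0^n .
\end{equation}

\subsection{Toric Fano manifolds}\label{dictionary}

Suppose that $M$ is toric, with open orbit $T=(\mathbb C^*)^n$ and compact torus $K_0=(S^1)^n$. Put $x_k=\log|z_k|^2$ and $\theta_k=\arg z_k$. Let $P\subset\RR^n$ be the \emph{open} polytope of $-K_M$. It is bounded and contains $0$. We recall the standard description of invariant metrics (see \cite{WZ,Do,BB}).

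A $K_0$-invariant $\omega\in\Ka$ equals $\ddb w$ on $T$ for a unique function $w=w(x)$ such that $e^{-w}dx\,d\theta$ extends to a smooth positive volume form on $M$ and
$$\int_{\RR^n}e^{-w}dx=1 .$$
We call $w$ the \emph{potential} of $\omega$. Its Hessian $D^2w$ is positive definite, $\nabla w$ is a diffeomorphism from $\RR^n$ onto $P$, and $w(x)-\sup_{y\in P}\la x,y\ra$ is bounded. In particular $e^{-w}$ decays exponentially. The functions $\partial w/\partial x_k$ and $w+\log\det D^2w$ extend smoothly to $M$, and so does the difference of two potentials.

The Legendre transform $u(y)=\sup_x\,(\la x,y\ra-w(x))$ is smooth and bounded on $P$, and $\nabla u=(\nabla w)^{-1}$. It satisfies Young's inequality
\begin{equation}\label{young}
w(x)+u(y)\geq\la x,y\ra,\qquad\text{with equality if } y=\nabla w(x).
\end{equation}
Hence, for two potentials $w,\tilde w$ with transforms $u,\tilde u$,
\begin{equation}\label{young2}
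(u-\tilde u)\circ\nabla\tilde w\ \geq\ \tilde w-w\ \geq\ (u-\tilde u)\circ\nabla w .
\end{equation}
Thus $\tilde w-w$ and $u-\tilde u$ have the same supremum and the same infimum.

The function $c\mapsto\int_Pe^{\la c,y\ra}dy$ is strictly convex and proper. Let $c$ be its minimum point and $Z$ its minimum value. Then $d\mu=Z^{-1}e^{\la c,y\ra}dy$ is a probability measure on $P$ with
\begin{equation}\label{bary}
\int_P y\,d\mu=0 .
\end{equation}
The soliton vector field is $X=\sum_kc_kz_k\,\partial/\partial z_k$ \cite[Section 2]{WZ}. It acts on invariant functions by $Xf=\la c,\nabla f\ra$. The Futaki invariant of $z_k\,\partial/\partial z_k$ is a nonzero multiple of $\int_Py_k\,dy$ \cite{Ma}, so $X=0$ if the Futaki invariant vanishes.

As in \cite{Ke}, the sequence (\ref{iterX}) is defined by the following case of Zhu's extension of the Calabi-Yau theorem.

\begin{known}[\cite{Zh}]\label{zhu}
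For every $K_0$-invariant $\alpha\in\Ka$ there is a unique $K_0$-invariant $\omega\in\Ka$ with $\Ric(\omega)-L_X\omega=\alpha$.
\end{known}

Fix a $K_0$-invariant $\omega_0\in\Ka$. Let $w_j$ be the potential of the iterate $\omega_j$, let $u_j$ be its Legendre transform, and put $\Phi_j=w_j-w_0\in C^\infty(M)$. Equation (\ref{iterX}) says that $\log\det D^2w_{j+1}+Xw_{j+1}+w_j$ is pluriharmonic. This function extends smoothly to $M$, so it is constant. Integration over $\RR^n$ determines the constant, and we get
\begin{equation}\label{rMA}
e^{\la c,\nabla w_{j+1}\ra}\det D^2w_{j+1}=Z\,e^{-w_j}.
\end{equation}
By the change of variables $y=\nabla w_{j+1}(x)$, for every continuous $f$ on $P$ which is bounded or nonnegative,
\begin{equation}\label{push}
\int_Pf\,d\mu=\int_{\RR^n}f(\nabla w_{j+1})\,e^{-w_j}dx .
\end{equation}

\section{Monotone energy functionals}\label{S2}

For both iterations we set $\varphi_j=\Phi_{j+1}-\Phi_j$. We shall use the function
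$$q(t)=e^{-t}-1+t,$$
which is positive except at $t=0$.

\subsection{The Monge-Amp\`ere energy}

On any Fano manifold, the Aubin-Mabuchi energy is
$$E(\Phi)=\frac1{n+1}\sum_{p=0}^n\int_M\Phi\,(\omega_0+\ddb\Phi)^p\wedge\omega_0^{n-p}.$$
Under the normalisation (\ref{norm}), $-E/V$ is the Ding functional. The next inequality is known (see \cite{Ru2,BBEGZ,DR}).

\begin{proposition}\label{monoE}
Along (\ref{iter}) one has $\displaystyle E(\Phi_{j+1})-E(\Phi_j)\geq\int_Mq(\varphi_j)\,\omega_{j+1}^n$.
\end{proposition}

\begin{proof}
Let $e(t)=E(\Phi_j+t\varphi_j)$ and $\sigma_t=(1-t)\omega_j+t\omega_{j+1}$ for $t\in[0,1]$. Integration by parts gives
$$e'(t)=\int_M\varphi_j\,\sigma_t^n,\qquad e''(t)=-n\int_M\sqrt{-1}\,\partial\varphi_j\wedge\bar\partial\varphi_j\wedge\sigma_t^{n-1}\leq0 .$$
So $e(1)-e(0)\geq e'(1)=\int_M\varphi_j\,\omega_{j+1}^n$. Finally, $\int_M(e^{-\varphi_j}-1)\,\omega_{j+1}^n=0$ by (\ref{norm}) and (\ref{cMA}).
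\end{proof}

\subsection{Ding functionals with an affine weight}

We return to the toric setting. Let $r=1/\sup_P|y|$. For $|\xi|\leq r$ the function $\ell_\xi(y)=1+\la\xi,y\ra$ is nonnegative on $P$. By (\ref{bary}), $\ell_\xi\,d\mu$ is a probability measure.

\begin{definition}
For $|\xi|\leq r$ and a potential $w$ with Legendre transform $u$, we set
$$F_\xi(w)=\int_Pu\,\ell_\xi\,d\mu .$$
\end{definition}

By (\ref{young2}) we have
\begin{equation}\label{lip}
|F_\xi(w)-F_\xi(\tilde w)|\leq\sup|w-\tilde w| .
\end{equation}
The following proposition is the key to the convergence theorem.

\begin{proposition}\label{mono}
Along (\ref{iterX}) one has, for every $|\xi|\leq r$,
$$F_\xi(w_j)-F_\xi(w_{j+1})\ \geq\ \int_{\RR^n}q(\varphi_j)\,\ell_\xi(\nabla w_{j+1})\,e^{-w_j}dx\ \geq\ 0 .$$
\end{proposition}

\begin{proof}
Let $d\nu=\ell_\xi(\nabla w_{j+1})\,e^{-w_j}dx$. This is a probability measure by (\ref{push}). From (\ref{push}) and (\ref{young2}),
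$$F_\xi(w_j)-F_\xi(w_{j+1})=\int(u_j-u_{j+1})(\nabla w_{j+1})\,d\nu\ \geq\ \int\varphi_j\,d\nu .$$
Now $e^{-\varphi_j}d\nu$ is a probability measure too, because the term containing $\xi$ is a derivative:
$$\int e^{-\varphi_j}d\nu=\int\bigl(1+\la\xi,\nabla w_{j+1}\ra\bigr)e^{-w_{j+1}}dx=1-\int\la\xi,\nabla e^{-w_{j+1}}\ra\,dx=1 .$$
Therefore $\int\varphi_j\,d\nu=\int q(\varphi_j)\,d\nu$.
\end{proof}

\section{Periodic points of the Ricci operator}\label{S3}

The power $\Ric^{(k)}(\omega)$ is defined when $\omega,\Ric(\omega),\dots,\Ric^{(k-1)}(\omega)$ are all positive. Proposition \ref{monoE} answers Nadel's question at once.

\begin{theorem}[\cite{Ke,Ru1}]\label{nadel}
Let $\omega$ be a K\"ahler form on a Fano manifold such that $\Ric^{(k)}(\omega)=\omega$ for some $k\geq1$. Then $\Ric(\omega)=\omega$.
\end{theorem}

\begin{proof}
The forms $\omega_j=\Ric^{(k-j)}(\omega)$, $0\leq j\leq k$, lie in $\Ka$ and satisfy (\ref{iter}). Since $\omega_k=\omega_0=\omega$, we have $\Phi_k=\Phi_0$. Summing Proposition \ref{monoE} over the cycle gives $\sum_{j<k}\int_Mq(\varphi_j)\,\omega_{j+1}^n\leq0$. So every $\varphi_j$ vanishes, $\omega_1=\omega$, and $\Ric(\omega)=\Ric(\omega_1)=\omega$.
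\end{proof}

\section{Convergence on toric Fano manifolds}\label{toric}

We keep the notation of Section \ref{dictionary}. The letter $C$ denotes constants independent of $j$. We begin with the uniform estimate. The use of Morrey's inequality in the second half of its proof is taken from \cite{Do,BB}.

\begin{lemma}\label{C0}
One has $\sup_M|\Phi_j|\leq C$.
\end{lemma}

\begin{proof}
Integrate $w_j(x)\geq\la x,y\ra-u_j(y)$ against the probability measure $\ell_\xi\,d\mu$. By (\ref{bary}) and Proposition \ref{mono},
$$w_j(x)\ \geq\ \int_P\la x,y\ra\la\xi,y\ra\,d\mu-F_\xi(w_j)\ \geq\ \int_P\la x,y\ra\la\xi,y\ra\,d\mu-\sup_Pu_0 .$$
Choose $\xi$ of length $r$ in the direction of $x$. With $\delta=r\min_{|v|=1}\int_P\la v,y\ra^2d\mu>0$, we obtain
\begin{equation}\label{cone}
w_j(x)\geq\delta|x|-C\qquad\text{for all }x\in\RR^n .
\end{equation}

Since $\nabla u_{j+1}\circ\nabla w_{j+1}$ is the identity, (\ref{push}) and (\ref{cone}) give
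$$\int_P|\nabla u_{j+1}|^{n+1}d\mu=\int_{\RR^n}|x|^{n+1}e^{-w_j}dx\leq C .$$
The density of $\mu$ is bounded below by a positive constant. So Morrey's inequality $\osc_Pf\leq C\|\nabla f\|_{L^{n+1}(P)}$ on the bounded convex domain $P$ bounds $\osc_Pu_{j+1}$. By (\ref{young2}), $\osc\Phi_{j+1}=\osc_P(u_0-u_{j+1})\leq C$. Finally $\Phi_{j+1}$ vanishes somewhere, because $e^{-w_{j+1}}$ and $e^{-w_0}$ have the same integral.
\end{proof}

The passage to higher derivatives is standard, and we give it for completeness. It follows the Chern-Lu argument of \cite{Ru2}, with a drift term added, and it uses the following local estimate.

\begin{known}[{\cite[Theorem 1.1]{Wa}}]\label{wang}
Let $v$ be a $C^2$ plurisubharmonic function on the unit ball $B_1\subset\mathbb C^n$, with $\det(v_{k\bar l})=f>0$. Suppose that $|v|$, $\Delta v$, $1/f$ and $\|f^{1/n}\|_{C^{1/2}}$ are at most $\Lambda$. Then $\|v\|_{C^{2,\beta}(B_{1/2})}\leq \Lambda'$, where $\beta\in(0,1)$ and $\Lambda'$ depend only on $n$ and $\Lambda$.
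\end{known}

\begin{lemma}\label{Ck}
One has $\omega_j\geq C^{-1}\omega_0$, and $(\Phi_j)$ is bounded in $C^k(M)$ for every $k$.
\end{lemma}

\begin{proof}
The function $H=\log Z-w_0-Xw_0-\log\det D^2w_0$ is smooth on $M$, and (\ref{rMA}) reads
\begin{equation}\label{onM}
\omega_{j+1}^n=e^{H-\Phi_j-X\Phi_{j+1}}\,\omega_0^n .
\end{equation}
The term $X\Phi_{j+1}=\la c,\nabla w_{j+1}-\nabla w_0\ra$ is uniformly bounded, since both gradients lie in $P$. By Lemma \ref{C0}, the exponent in (\ref{onM}) is then uniformly bounded.

Write $\omega=\omega_{j+1}$, $S=\tr_\omega\omega_0$ and $\Delta=\tr_\omega\ddb$. The Chern-Lu inequality (\cite{Lu}, see also \cite[Section 7]{Ru3}) states that
$$\Delta\log S\geq S^{-1}\la\Ric(\omega),\omega_0\ra_\omega-BS,$$
with $B\geq0$ depending only on $\omega_0$. Enlarge $B$ so that $L_X\omega_0\geq-B\omega_0$. Since $X$ is holomorphic, $XS=\tr_\omega L_X\omega_0-\la L_X\omega,\omega_0\ra_\omega$. As $\Ric(\omega)-L_X\omega=\omega_j\geq0$, it follows that
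$$(\Delta+X)\log S\geq-B-BS .$$
Moreover $(\Delta+X)\Phi_{j+1}=n-S+X\Phi_{j+1}\leq C-S$. Hence
$$(\Delta+X)\bigl(\log S-(B+1)\Phi_{j+1}\bigr)\geq S-C .$$
So $S\leq C$ at a maximum point of $\log S-(B+1)\Phi_{j+1}$, and then $S\leq C$ everywhere by Lemma \ref{C0}. Together with (\ref{onM}), this gives $C^{-1}\omega_0\leq\omega_{j+1}\leq C\omega_0$.

The Laplacians $\Delta_{\omega_0}\Phi_j$ are now uniformly bounded, so $(\Phi_j)$ is bounded in $C^{1,1/2}$ by linear theory. The exponent in (\ref{onM}) is therefore bounded in $C^{1/2}$, and Theorem \ref{wang}, applied in charts, bounds $(\Phi_j)$ in $C^{2,\beta}$. If $(\Phi_j)$ is bounded in $C^{k,\beta}$ with $k\geq2$, the exponent is bounded in $C^{k-1,\beta}$. Differentiating (\ref{onM}) once and applying the Schauder estimates then bounds $(\Phi_j)$ in $C^{k+1,\beta}$.
\end{proof}

It remains to see that the functionals $F_\xi$ separate the solitons. Uniqueness of solitons up to automorphisms is known \cite{TZ,BB,CK}. In the present case it follows from a short transport computation, of the kind introduced by McCann \cite{Mc}.

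\begin{lemma}\label{unique}
Let $w$ and $\tilde w$ be two potentials which solve the soliton equation
\begin{equation}\label{sol}
e^{\la c,\nabla w\ra}\det D^2w=Ze^{-w}.
\end{equation}
If $F_\xi(w)=F_\xi(\tilde w)$ for all $|\xi|\leq r$, then $w=\tilde w$.
\end{lemma}

\begin{proof}
Consider the diffeomorphism $\tau=\nabla\tilde u\circ\nabla w$ of $\RR^n$, so that $\nabla\tilde w\circ\tau=\nabla w$. Its differential $D\tau=(D^2\tilde w\circ\tau)^{-1}D^2w$ is a product of two positive definite matrices, so it is diagonalisable with positive eigenvalues. Hence
$$Q=\tr D\tau-n-\log\det D\tau\geq0,$$
with equality only where $D\tau$ is the identity. By (\ref{sol}) and the equality case of (\ref{young}),
$$\log\det D\tau=\tilde w\circ\tau-w=\la\tau-x,\nabla w\ra-(\tilde u-u)\circ\nabla w .$$
Therefore
\begin{equation}\label{div}
Q\,e^{-w}=\operatorname{div}\bigl((\tau-x)e^{-w}\bigr)+\bigl((\tilde u-u)\circ\nabla w\bigr)\,e^{-w}.
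\end{equation}
The field $(\tau-x)e^{-w}$ is integrable, since $\int|\tau|e^{-w}dx=\int|x|e^{-\tilde w}dx$. Multiply (\ref{div}) by $\eta(x/R)$, where $\eta\geq0$ is a smooth cut-off function equal to $1$ near $0$, and integrate. The divergence contributes $O(1/R)$. Letting $R\to\infty$ and using Fatou's lemma, we get
$$\int_{\RR^n}Q\,e^{-w}dx\leq\int_P(\tilde u-u)\,d\mu=F_0(\tilde w)-F_0(w)=0 .$$
So $Q=0$ and $\tau(x)=x+a$ for some $a\in\RR^n$. This means that $\tilde u-u=\la a,y\ra+b$ for a constant $b$. By (\ref{bary}), the hypothesis now reads $b+\int_P\la a,y\ra\la\xi,y\ra\,d\mu=0$ for all $|\xi|\leq r$. Taking $\xi=0$, and then $\xi$ a small multiple of $a$, we find $b=0$ and $a=0$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $M$ be a toric Fano manifold with soliton vector field $X$, and let $\omega_0\in\Ka$ be $K_0$-invariant. Then the sequence defined by
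$$\Ric(\omega_{j+1})-L_X\omega_{j+1}=\omega_j$$
converges in the $C^\infty$ topology to a K\"ahler form $\omega_\infty$ with $\Ric(\omega_\infty)=\omega_\infty+L_X\omega_\infty$. If the Futaki invariant of $M$ vanishes, then $X=0$ and $\omega_\infty$ is K\"ahler-Einstein.
\end{theorem}

\begin{proof}
For each $|\xi|\leq r$ the sequence $F_\xi(w_j)$ is nonincreasing by Proposition \ref{mono}, and bounded by (\ref{lip}) and Lemma \ref{C0}. Let $m_\xi$ be its limit. By Lemma \ref{Ck}, $(\Phi_j)$ is relatively compact in $C^\infty(M)$, so it suffices to show that it has a single limit point and that this point is a soliton.

Suppose that $\Phi_{j_k}\to\Phi$. After a further extraction, $\Phi_{j_k+1}\to\Phi'$. By Lemma \ref{Ck}, $w=w_0+\Phi$ is the potential of a K\"ahler form. Proposition \ref{mono} with $\xi=0$ gives in the limit
$$\int_{\RR^n}q(\Phi'-\Phi)\,e^{-w}dx\leq m_0-m_0=0,$$
so $\Phi'=\Phi$. Passing to the limit in (\ref{rMA}), we see that $w$ solves (\ref{sol}). In other words, $\omega_0+\ddb\Phi$ is a K\"ahler-Ricci soliton for $X$. Moreover $F_\xi(w)=m_\xi$ for all $|\xi|\leq r$, by (\ref{lip}). By Lemma \ref{unique}, at most one potential has these properties. The last assertion was recalled in Section \ref{dictionary}.
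\end{proof}

\begin{remark}\rm
The iteration in \cite{Ke} starts from $\alpha=\ddb\log\sum_pe^{\la p,x\ra}$, where $p$ runs over the vertices of $P$. This is a smooth invariant semipositive form in $2\pi c_1(M)$, but it can be degenerate: on $\mathbb P^1$ it vanishes at the two fixed points. Theorem \ref{main} holds for every invariant semipositive initial form $\alpha$ in this class. Indeed, it applies to the sequence starting at the first iterate, so we only have to check that this iterate exists.

Fix an invariant $\omega_0\in\Ka$ and apply Theorem \ref{zhu} to $(1-\epsilon)\alpha+\epsilon\omega_0$, $0<\epsilon\leq1$. The potentials of these positive forms differ from $w_0$ by functions which are bounded in every $C^k(M)$, uniformly in $\epsilon$. In particular they satisfy a uniform bound of the form (\ref{cone}). The proof of Lemma \ref{C0} after (\ref{cone}) and the proof of Lemma \ref{Ck} use nothing more about the preceding term. So the solutions obey the same estimates, uniformly in $\epsilon$. Any limit as $\epsilon\to0$ is an invariant K\"ahler form with $\Ric(\omega)-L_X\omega=\alpha$.
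\end{remark}

\begin{remark}\rm
The existence of a soliton was never used. As in \cite{Ke}, the theorem of Wang and Zhu \cite{WZ} that every toric Fano manifold carries a K\"ahler-Ricci soliton is thus recovered as a consequence.
\end{remark}

\end{document}
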